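\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Lap}{Lap}

\begin{document}
\title{Private Decayed Sums from One Noisy Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolot, Fawaz, Muthukrishnan, Nikolov and Taft showed that window sums, exponential decay sums and polynomial decay sums can be released continually with $\eps$-differential privacy, and with error that does not grow with time. Each kind of decay had its own algorithm and analysis. We prove all of these bounds by one short argument. Add Laplace noise to the $t$-th input, and subtract the same noise $\gcd(t,B)$ steps later unless $B$ divides $t$; here $B$ is a power of two. A telescoping sum shows that the resulting stream is private. Monotonicity shows that it preserves every decayed sum whose squared weights add up to at most $B$. The time and space bounds are retained. We also prove the accompanying lower bound using only two inputs.
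\end{abstract}

\section{Introduction}

A monitoring system publishes a statistic after every event, and usually gives recent events more weight than old ones. The basic example is the \emph{decayed sum} $\sum_{t\le j}g(j-t)x_t$, where $x_t\in[0,1]$ is the input at time $t$ and $g$ is non-increasing. The entire sequence of published values should be differentially private. Private running sums~\cite{DNPR,CSS} have an error that grows with the length $T$ of the stream. Bolot et al.~\cite{BFMNT} proved that for the standard decay functions this growth can be avoided. This paper gives a simpler proof of their result.

\medskip\noindent
{\bf Our results.}
Let $\gamma$ be the probability of error at a given time step, and write
\[
\Delta(L,\gamma)=
\begin{cases}
\frac1\eps L^{1.5}\log^{0.5}\frac1\gamma, & L\ge\log\frac1\gamma,\\[2pt]
\frac1\eps L\log\frac1\gamma, & L<\log\frac1\gamma.
\end{cases}
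\]
Equivalently, $\Delta$ is the larger of the two expressions. Theorem~\ref{thm:main} turns the input into an $\eps$-differentially private stream on which every decayed sum with $\sum_{i\ge1}g(i)^2\le B$ has error $O(\Delta(\log 2B,\gamma))$. The upper bounds of~\cite{BFMNT} follow by choosing $B$. Theorem numbers below refer to the 2011 preprint.

\begin{itemize}
\item (\emph{Window Sum}; \cite[Theorems 3 and 4]{BFMNT}) For window size $W$ the error is $O(\Delta(\log W,\gamma))$, with $O(W)$ space and $O(\log W)$ time per update. Serving all window sizes at once multiplies the error by $O((\log\log W)^2)$, where \cite{BFMNT} loses a small power of $\log W$.

\item (\emph{Exponential Decay}; \cite[Theorem 5]{BFMNT}) For $g(i)=\alpha^i$ the error is $O(\Delta(\log\frac{\alpha}{1-\alpha},\gamma))$, with $O(\log T)$ space and time per update.

\item (\emph{Polynomial Decay}; \cite[Theorem 6]{BFMNT}) For $g(i)=(i+1)^{-c}$ the error is $O(\frac1\eps\log\frac1\gamma)$. The relative error allowed in~\cite{BFMNT} is used only to make updates fast.
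\end{itemize}
Section~\ref{sec:lb} proves the general lower bound \cite[Theorem 7]{BFMNT}. The simplification has two sources.
\begin{itemize}
\item We keep the decay function out of the private computation. In~\cite{BFMNT} the weights are built into the counters of dyadic trees, so sensitivity and variance must be bounded again for each $g$. Exponential decay then takes an induction on left ancestors and a series for the exponential integral, and polynomial decay takes a growing family of window algorithms. Here there is one privacy proof, and it does not mention $g$.

\item We do not decompose queries into dyadic intervals. Each noise variable occurs at most twice in the stream, with opposite signs, so its coefficient in any answer is a difference of two weights. Such differences are easy to sum when the weights are monotone.
\end{itemize}

\noindent
{\bf Detailed discussion of prior work.}
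The noise we use is not new. It is the noise of the binary mechanism of Dwork, Naor, Pitassi and Rothblum~\cite{DNPR} and Chan, Shi and Song~\cite{CSS}, in the form given by the latter, run on consecutive blocks and written as increments. The map $t\mapsto t+\gcd(t,B)$ is the update step of Fenwick's data structure~\cite{Fenwick}. For a window of size exactly $B$, our estimate has the same distribution as the one in~\cite{BFMNT}, and only the description and analysis are shorter. Our contribution is the direct analysis, which shows that this one noise sequence handles the other decay functions as well.

Viewing a mechanism as correlated noise on the input is familiar from private learning~\cite{Pillutla} and from range queries~\cite{DGGW}. Proving privacy by shifting a few noise variables goes back at least to~\cite{DNPR}; see also~\cite{AHPSU}. Bounded variation is used in~\cite{FHO} to control sensitivity, whereas we use it to control variance. Lemma~\ref{lm:chernoff} is a version of the standard tail bound in~\cite{CSS}. Geometric rounding of weights comes from~\cite{CS,BFMNT}. The lower bound is the folklore group privacy argument, which turns out to suffice in place of the packing in~\cite{BFMNT}.

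The closest general treatments of decay that we know are those of Henzinger, Upadhyay and Upadhyay~\cite{HUU} and Henzinger and Upadhyay~\cite{HU}. They factor the matrix of weights using square roots of power series and group algebras, respectively, and obtain good constants. The first also removes the relative error for polynomial decay. Their mechanisms use Gaussian noise and satisfy approximate differential privacy, so they do not give the pure privacy theorems considered here. For running sums and fixed $\eps$, Harrison and Leeman~\cite{HL} recently proved that root mean squared error of order $\log^{1.5}T$ is optimal. Our proofs use none of these results.

\section{Notation and Preliminaries}

\noindent
{\bf Decayed Sum Problems}
The input is a stream $\vec x=(x_1,x_2,\dots)$ of numbers in $[0,1]$. Its length $T$ is not known in advance. A \emph{decay function} is a non-increasing $g:\{0,1,\dots\}\to[0,1]$ with $g(0)=1$. Its decayed sum and its \emph{energy} are
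\[
F_g(j,\vec x)=\sum_{t=1}^j g(j-t)x_t,
\qquad
E(g)=\sum_{i\ge1}g(i)^2 .
\]
Note that $E(g)$ omits $i=0$. We write $\log$ for $\log_2$. As in~\cite{BFMNT}, a real number occupies one word, and arithmetic and sampling take unit time.

\medskip\noindent
{\bf Differential Privacy}
\begin{definition}[\cite{DMNS,DNPR}]
An online algorithm is \emph{$\eps$-differentially private} if, for every $T$, changing one input changes the probability of any event about the first $T$ outputs by a factor of at most $e^\eps$.
\end{definition}
Any function of a private output is equally private. In Corollary~\ref{cor:all} only, we also use basic composition~\cite{DMNS}: independent algorithms with privacy parameters $\eps_1,\dots,\eps_n$ are jointly $(\eps_1+\dots+\eps_n)$-differentially private.

\medskip\noindent
{\bf Utility}
\begin{definition}
Estimates $\hat F(j)$ have \emph{$(\delta,\gamma)$-utility} for $F_g$ if $\Pr[|\hat F(j)-F_g(j,\vec x)|>\delta]<\gamma$ for all $\vec x$ and $j$.
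\end{definition}
In asymptotic upper bounds we assume $\gamma\le1/2$, which loses nothing.\footnote{Our errors are sums of independent Laplace variables. Their densities are therefore even and log-concave, hence non-increasing on $[0,\infty)$. So $(\delta,\frac12)$-utility implies $(2(1-\gamma)\delta,\gamma)$-utility for $\gamma>\frac12$. Since $2(1-\gamma)\le\min\{1,2\ln\frac1\gamma\}$, the stated bounds hold for these $\gamma$ too.}

\medskip\noindent
{\bf Chernoff Bound for Laplace Variables}
The distribution $\Lap(b)$ has density $e^{-|z|/b}/2b$. The following bound covers both cases of $\Delta$ at once.

\begin{lemma}\label{lm:chernoff}
Let $S=\sum_{t=1}^j a_tZ_t$, where the $Z_t\sim\Lap(b)$ are independent, $|a_t|\le1$, and $\sum_t a_t^2\le2h$. Then for every $\ell>0$ we have $\Pr\bigl[|S|>4b\sqrt{\ell(h+\ell)}\bigr]<2e^{-\ell}$.
\end{lemma}
\begin{proof}
Put $\lambda=\frac12\sqrt{\ell/(h+\ell)}\le\frac12$. Since $1/(1-u)\le e^{2u}$ for $0\le u\le\frac12$,
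\[
\E\, e^{\pm\lambda S/b}=\prod_t\frac1{1-\lambda^2a_t^2}\le e^{4h\lambda^2}<e^{\ell}.
\]
The event in question is $\lambda|S|/b>2\ell$. Apply Markov's inequality to each sign.
\end{proof}

\section{Upper Bounds}

\subsection{The Noisy Stream}

Let $B\ge1$ be a power of two and let $h=\log B+1$. Call $\gcd(t,B)$ the \emph{gap} of time $t$. There are $h$ possible gaps, namely $1,2,4,\dots,B$. Noise added at time $t$ will be taken back at time
\[
t^+=\begin{cases}t+\gcd(t,B), & B\nmid t,\\ \infty\quad\text{(never)}, & B\mid t.\end{cases}
\]
The times with gap $d<B$ are the odd multiples of $d$, so their intervals $[t,t^+]$ are
\begin{equation}\label{eq:intervals}
[d,2d],\quad[3d,4d],\quad[5d,6d],\quad\dots
\end{equation}
Privacy will hold because each of these intervals ends at a time with a larger gap. Accuracy will hold because they are disjoint.

\begin{algorithm}[h]
\caption{\textsc{NoisyStream}$(B,\eps)$}
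\begin{algorithmic}
\FORALL{inputs $x_t$}
\STATE Draw $Z_t\sim\Lap(h/\eps)$ and output $y_t=x_t+Z_t-\sum_{s:\,s^+=t}Z_s$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

For example, with $B=4$ the first four inputs receive the noise $Z_1$, $Z_2-Z_1$, $Z_3$ and $Z_4-Z_3-Z_2$. The pattern then repeats with fresh variables.

\begin{theorem}\label{thm:main}
\textsc{NoisyStream} is $\eps$-differentially private. For every decay function $g$ with $E(g)\le B$ and every $\gamma\in(0,1)$, the estimates $F_g(j,\vec y)$ have $(\delta,\gamma)$-utility for $F_g$, where
\[
\delta=\frac{4h}{\eps}\sqrt{\ln\tfrac2\gamma\,\bigl(h+\ln\tfrac2\gamma\bigr)}.
\]
In particular, $\delta=O(\Delta(h,\gamma))$. The algorithm uses $O(1+\log\min\{B,T\})$ space and time per update.
\end{theorem}

\begin{proof}
Fix $T$. Let $\vec e_1,\dots,\vec e_T$ be the standard basis of $\mathbb R^T$, and put $\vec e_t=\vec 0$ for $T<t\le\infty$. The first $T$ outputs are
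\begin{equation}\label{eq:y}
\vec y=\vec x+\sum_{t\le T}Z_t\,(\vec e_t-\vec e_{t^+}).
\end{equation}

\textbf{Privacy.} Given $i\le T$, let $P$ be the set of terms of $i,i^+,i^{++},\dots$ that are at most $T$. Gaps increase along this sequence, so $|P|\le h$. By telescoping,
\[
\vec e_i=\sum_{t\in P}(\vec e_t-\vec e_{t^+}).
\]
Thus adding $u\in[-1,1]$ to $x_i$ has the same effect on $\vec y$ as adding $u$ to each $Z_t$ with $t\in P$. That shift changes the joint density of the noise by a factor of at most $(e^{\eps/h})^{|P|}\le e^\eps$.

\textbf{Accuracy.} Fix $j\le T$. Put $v_t=g(j-t)$ for $1\le t\le j$, and $v_t=0$ for $j<t\le\infty$. By~\eqref{eq:y},
\[
F_g(j,\vec y)-F_g(j,\vec x)=\sum_{t\le j}a_tZ_t,
\qquad a_t=v_t-v_{t^+}\in[-1,1].
\]
We claim that each gap contributes at most $2$ to $\sum a_t^2$. The sequence $v$ rises to $1$ and then drops to $0$, so $\sum_t|v_t-v_{t+1}|\le2$. For a gap $d<B$ the intervals~\eqref{eq:intervals} are disjoint, so the times with that gap have $\sum a_t^2\le\sum|a_t|\le2$. The times with gap $B$ are $B$ apart and have $a_t=g(j-t)$. As $g$ is non-increasing, they contribute at most
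\[
g(0)^2+g(B)^2+g(2B)^2+\cdots\;\le\;1+E(g)/B\;\le\;2 .
\]
Hence $\sum a_t^2\le2h$, and Lemma~\ref{lm:chernoff} applies with $b=h/\eps$ and $\ell=\ln\frac2\gamma$.

For time and space, keep a list of the noise values still to be taken back, with their due times, and scan it at each step. By~\eqref{eq:intervals} it has at most one entry for each gap $d\le\min\{B,T\}$.
\end{proof}

The rest of this section chooses $B$ and evaluates the decayed sum of $\vec y$.

\subsection{Window Sum}

Here $g(i)=1$ for $i<W$ and $g(i)=0$ otherwise, with $W\ge2$.

\begin{corollary}\label{cor:window}
Window sums can be released with $\eps$-differential privacy and $(\delta,\gamma)$-utility for $\delta=O(\Delta(\log W,\gamma))$, using $O(W)$ space and $O(\log W)$ time per update.
\end{corollary}
\begin{proof}
We have $E(g)=W-1$. Take $B=2^{\lceil\log W\rceil}$, and maintain the last $W$ values of $\vec y$ and their sum.
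\end{proof}

\subsection{Window Sum Simultaneously for all $W$}

\begin{corollary}\label{cor:all}
One $\eps$-differentially private algorithm provides estimates for all window sizes $W\ge2$, each with $(\delta,\gamma)$-utility for $\delta=O\bigl((\log\log 2W)^2\,\Delta(\log W,\gamma)\bigr)$. It uses $O(T)$ space and $O(\log T)$ time per update or query.
\end{corollary}
\begin{proof}
For $r=0,1,\dots$ run an independent copy of \textsc{NoisyStream} with $B_r=2^{2^r}$ and $\eps_r=\eps/((r+1)(r+2))$. At time $j$, answer window size $W$ from the first copy with $B_r\ge\min\{W,j\}$. Privacy follows from $\sum_r\eps_r=\eps$. The copy used has $2^r\le2\log W$, so Theorem~\ref{thm:main}, applied to the window size $\min\{W,j\}$, gives the error bound.

Copy $r\ge1$ is not needed until after time $B_{r-1}$. Store the input, start this copy at time $B_{r-1}/2+1$, and feed it two inputs per step until it catches up at time $B_{r-1}$. Copies started by time $T$ have $B_r<4T^2$, so an update takes time $O(\sum_r\log B_r)=O(\log T)$. Each copy keeps the last $B_r+1$ prefix sums of its output, and an answer is a difference of two of them. This takes space $O(\sum_r\min\{B_r,T\})=O(T)$, because the $B_r$ at least double and all but the last are below $2T$.
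\end{proof}

For each fixed $\beta>1$ we have $(\log\log2W)^2=O(\log^{\beta-1}W)$. This gives the bounds $O(\frac1\eps\log^{1.5\beta}W\log^{0.5}\frac1\gamma)$ and $O(\frac1\eps\log^{\beta}W\log\frac1\gamma)$ in the two cases of \cite[Theorem 4]{BFMNT}.

\subsection{Exponential Decay}

Here $g(i)=\alpha^i$, with $\alpha\in(2/3,1)$ as in~\cite{BFMNT}.

\begin{corollary}\label{cor:exp}
Exponential decay sums can be released with $\eps$-differential privacy and $(\delta,\gamma)$-utility for $\delta=O(\Delta(\log\frac{\alpha}{1-\alpha},\gamma))$, using $O(\log T)$ space and time per update.
\end{corollary}
\begin{proof}
We have $E(g)=\frac{\alpha^2}{1-\alpha^2}\le\frac{\alpha}{1-\alpha}$. Take the least power of two $B\ge\frac{\alpha}{1-\alpha}$, and output $\hat F(j)=\alpha\hat F(j-1)+y_j$, starting from $\hat F(0)=0$.
\end{proof}

The first case of \cite[Theorem 5]{BFMNT} is stated with $\frac{\alpha}{1-\alpha}$ in place of $\log^{1.5}\frac{\alpha}{1-\alpha}$. The corollary implies that form as well.

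\subsection{Polynomial Decay}

Here $g(i)=(i+1)^{-c}$ for a constant $c>1$.

\begin{corollary}\label{cor:poly}
Polynomial decay sums can be released with $\eps$-differential privacy and $(\delta,\gamma)$-utility for $\delta=O(\frac1\eps\log\frac1\gamma)$. Moreover, for every $\beta\in(0,1)$ there is an $\eps$-differentially private algorithm that uses $O(T)$ space and $O(1+c\log T/\log\frac1{1-\beta})$ time per update, and for each $j$ satisfies
\[
(1-\beta)F_g(j,\vec x)-\delta\le\hat F(j)\le F_g(j,\vec x)+\delta
\]
with probability at least $1-\gamma$.
\end{corollary}
\begin{proof}
We have $E(g)\le\pi^2/6-1<1$, so $B=1$ gives the first claim. In this case the inputs simply receive independent noise.

For the second claim, round each $g(i)$ down to an integer power of $1-\beta$. This gives a decay function $g'$ with $(1-\beta)g\le g'\le g$. Since $E(g')<1$, the output $\hat F(j)=F_{g'}(j,\vec y)$ has the stated accuracy. On $[0,T)$ the function $g'$ is constant on each of $O(1+c\log T/\log\frac1{1-\beta})$ intervals, with breakpoints $\lfloor(1-\beta)^{-k/c}\rfloor$ for $k\ge0$. If we store the prefix sums of $\vec y$, each interval takes constant time.
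\end{proof}

In \cite[Theorem 6]{BFMNT} the update time is $O(\log^2T/\log\frac1{1-\beta})$ and the additive error is $O(\Delta(\kappa,\gamma))$, where $\kappa=\frac1{c\beta^2}\log\frac1{1-\beta}\ge\frac1c$. Since $\Delta(\kappa,\gamma)\ge\frac1{c\eps}\log\frac1\gamma$, that theorem follows for every $\beta$.\footnote{The constant hidden in that error bound has to depend on $c$: as $c\to\infty$ we have $\kappa\to0$, while the first output must still hide $x_1$. The constant in our $\delta$ is absolute.}

\section{Lower Bounds}\label{sec:lb}

Let $G(D)=\sum_{i=0}^{D-1}g(i)$. It is enough to compare the all-zeros stream with the all-ones stream at a single time step.

\begin{theorem}\label{thm:lb}
Suppose an $\eps$-differentially private algorithm has $(\delta,\gamma)$-utility for $F_g$, even just on binary inputs. Then $\delta\ge\frac12G(D)$ for every integer $D$ with $0\le D\le\frac1\eps\ln\frac{1-\gamma}{\gamma}$.
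\end{theorem}
\begin{proof}
Suppose $G(D)>2\delta$. At time $D$, the inputs $0^D$ and $1^D$ have decayed sums $0$ and $G(D)$. So the event $\hat F(D)>\delta$ has probability less than $\gamma$ on the first input and more than $1-\gamma$ on the second. Changing the $D$ bits one at a time gives $1-\gamma<e^{\eps D}\gamma$, contrary to the choice of $D$.
\end{proof}

For $\gamma\le1/3$ we have $\frac{1-\gamma}{\gamma}\ge\gamma^{-1/2}$, and therefore $\delta\ge\frac12G(\lfloor\frac1{2\eps}\ln\frac1\gamma\rfloor)$. This is \cite[Theorem 7]{BFMNT}. Its three corollaries come from substituting $G(D)=\min\{D,W\}$ for windows, $G(D)=\frac{1-\alpha^D}{1-\alpha}$ for exponential decay, and $G(D)=\sum_{i=1}^Di^{-c}$ for polynomial decay.

\section{Conclusion}

The error bounds of~\cite{BFMNT} do not require an algorithm fitted to the shape of the decay. A bound on the energy determines the noise, and the decayed sum is then computed on the noisy stream just as it would be without privacy. The applications to predicate sums and histograms in~\cite{BFMNT} use the sum algorithms as black boxes, so the algorithms above can take their place.

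\end{document}
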